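\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The classification of projective spaces among orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the arithmetic groups $\Gamma$ attached to lattices of signature $(n,2)$, $n\ge 3$, for which the Satake--Baily--Borel compactification of $\cD/\Gamma$ is a projective space. There are exactly $28$ up to conjugacy: $22$ give $\PP^3$ and $6$ give $\PP^4$. Fourteen of them do not arise from the constructions of Wang and Williams. We also prove that the compactification is never smooth when $n\ge5$.
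\end{abstract}

\maketitle

\section{Introduction}
In this paper we find every way in which a projective space occurs as an orthogonal modular variety. Let $M$ be an even lattice of signature $(n,2)$ with $n\ge3$, and let $\cD$ be its symmetric domain of type IV. By an \emph{arithmetic group} we mean a subgroup $\Gamma$ of $\Aut(\cD)=\Orth^+_{n,2}/\{\pm1\}$ that is commensurable with the image of $\Orth^+(M)$ for some $M$. (Cocompact groups are not considered.) We write $X(\Gamma)$ for the Satake--Baily--Borel compactification of $\cD/\Gamma$. If $X(\Gamma)\cong\PP^n$, then the homogeneous coordinates are modular forms of a common weight $k$, and they generate a free algebra of modular forms.

The first examples are due to Runge \cite{Run93} and Perna \cite{Per16} for $n=3$, and to Matsumoto \cite{Mat93} and Freitag--Salvati Manni \cite{FM06} for $n=4$. Wang and Williams \cite{WW} used Borcherds products to give sixteen realizations of $\PP^3$ and $\PP^4$. Some of their groups are conjugate in $\Aut(\cD)$, while others depend on a choice; with all choices allowed, they form fourteen conjugacy classes. In the opposite direction, Vinberg and Shvartsman \cite{VS17} proved that $X(\Gamma)$ can be smooth only if $n\le10$. Wang \cite{Wan21} classified the free algebras for groups containing the discriminant kernel of a lattice that splits two hyperbolic planes. Recently Li and Wang \cite{LW26} proved that only finitely many groups have a free algebra of modular forms, without listing them.

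We show that $n$ must be $3$ or $4$, and that \emph{there are exactly $22$ conjugacy classes of arithmetic groups with $X(\Gamma)\cong\PP^3$ and exactly $6$ with $X(\Gamma)\cong\PP^4$}. This is Theorem \ref{th:main}, and the groups are listed in Table \ref{tab:main}. There is no assumption on the lattice, its Witt index or the weight. Thirteen of the fourteen new groups are obtained from known ones by dividing by reflections and taking double covers. The last is a Siegel modular threefold of level $6$, which we construct from plane cubics and tritangent planes.

The classification starts from the hyperbolic Cartan matrices that the criterion of \cite{VS17} attaches to the cusps. The congruence subgroup property turns these into information about the $p$-adic closures of $\Gamma$. We combine this with an obstruction coming from elements of order three, and with a formula for the weight of the Jacobian along a boundary curve. The use of Weyl denominators in that formula follows \cite{GN98} and \cite{Wan21}. In most cases $\Gamma$ is then reached from one explicit ring by extracting square roots, an operation already used in \cite{WW}, and it remains to list the possible extractions.

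In \S\ref{sec:pre} we collect the tools, and in \S\ref{sec:three} we treat $n\ge5$. In \S\S\ref{sec:gauss}--\ref{sec:para} we determine the groups belonging to each of four lattices. In \S\ref{sec:one} we rule out Witt index one and state the final result. No computer calculations are needed beyond the results quoted from \cite{WW}.

\section{Preliminaries}\label{sec:pre}
Put $V=M\otimes\QQ$, and let $U$ be the even unimodular plane of signature $(1,1)$. A \emph{root} of $\Gamma$ is a vector $r\in V$ whose reflection $\sigma_r$ lies in $\Gamma$. Groups generated by reflections are also viewed as subgroups of $\Orth^+(V)$. Let $\lambda$ be the class of modular forms of weight one, and $M_{2*}(\Gamma)$ the algebra of forms of even weight. A $\Gamma$-invariant set of mirrors with image $B\subset X(\Gamma)$ has \emph{weight} $\lambda^{n-1}B/2\lambda^n$. Suppose that $\Gamma\subset\Gamma'$ and that the $\Gamma'$-orbit of the mirror of $\sigma$ has weight $w$. Counting unramified sheets (cf.\ \cite[\S2]{LW26}) shows that the mirrors of $\Gamma$ in this orbit have weight
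\begin{equation}\label{eq:fix}
w\cdot(\text{proportion of }\Gamma'/\Gamma\text{ fixed by }\sigma).
\end{equation}

If $X(\Gamma)$ is smooth, the stabilizers of points of $\cD$ are generated by reflections. The boundary has codimension at least two, so by \cite{Arm68} the same holds for stabilizers of boundary points, and for $\Gamma$ itself if $X(\Gamma)\cong\PP^n$. In that case $2\lambda$ is a line bundle $\mathcal O(m)$. The coordinate ring $S(\Gamma)\supset M_{2*}(\Gamma)$ is generated by forms of weight $k=2/m$, and $\lambda^n=k^{-n}$. The weight is at least the singular weight $n/2-1$. The Jacobian $J$ of the generators vanishes exactly on the mirrors, to order one. The mirrors therefore have total weight
$$k_J=n+(n+1)k.$$
Two such groups are conjugate if and only if their branch divisors are projectively equivalent.

\begin{theorem}[\cite{VS17}]
If $X(\Gamma)$ is smooth, the stabilizer of a cusp (an isotropic line) $e$ acts on $e^\perp/e$ as a reflection group $W_e$ whose chamber is a simplicial cone.
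\end{theorem}

The simple reflections lift to affine reflections of the tube domain with a common fixed point. So the stabilizer is $W_e\ltimes Q_e^\vee$, where $Q^\vee_e$ is the coroot lattice of a symmetrizable hyperbolic Cartan matrix of rank $n$. Its mirrors are given by $\alpha(z)\in\ZZ$ for the real roots $\alpha$. The list of Coxeter simplices \cite{JKRT}, whose notation we use, leaves the following groups $W_e$.
\begin{enumerate}
\item[(a)] The triangle groups $(2,3,\infty)$, $(3,3,\infty)$, $(2,4,\infty)$, $(4,4,\infty)$, $(2,\infty,\infty)$, $(\infty,\infty,\infty)$, and six tetrahedral groups commensurable with $[3,4,4]$. The determinant and the nonzero entries of the Cartan matrix have no odd prime factor.
\item[(b)] The triangle groups $(3,\infty,\infty)$, $(2,6,\infty)$, $(6,6,\infty)$. Only the primes $2$ and $3$ occur.
\item[(c)] Eleven tetrahedral groups commensurable with $[3,3,6]$.
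\item[(d)] The cocompact groups $(2,4,6)$, $(2,6,6)$, $(3,4,4)$, $(3,6,6)$ and $[(3,4)^{[2]}]$. This is the case of Witt index one.
\item[(e)] Groups of rank $n\ge5$. The diagram has a simple edge, no entry is $-3$, and the determinant is not divisible by $9$.
\end{enumerate}

Now let $I$ be an isotropic plane. Each cusp $e\subset I$ determines an affine subdiagram, with null root $\delta$, and a remaining simple root $\alpha_0$. With $\rho$ the Weyl vector of the hyperbolic diagram, put
$$h=-\delta(\alpha_0^\vee),\qquad \mu=-6(\rho,\rho)/(\rho,\delta).$$
We only need the affine types $A_1^{(1)}$, $A_2^{(2)}$, $A_2^{(1)}$, $G_2^{(1)}$ and $D_4^{(3)}$. These are distinguished by the configuration of roots in $I^\perp$, so the type depends only on $I$. Fix a root $a\perp I$. The differences of the roots congruent to $a$ modulo $I$ span a lattice $\Lambda\subset I$, and the stabilizer of $I$ acts through a congruence subgroup $\Gamma_I\subset\mathrm{PSL}(\Lambda)$. The description of the mirrors shows that $e$ has width $h$ for $\Gamma_I$. The one exception is type $D_4^{(3)}$, where the width is $3h$ if $a$ is long at $e$. Proportions and means over the cusps of $\Gamma_I$ are always weighted by the widths.

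\begin{lemma}\label{lem:curve}
Suppose that $X(\Gamma)\cong\PP^n$.
\begin{enumerate}
\item If the type is not $D_4^{(3)}$, the mean of $\mu$ is $k_J-(n-2)/2$.
\item Suppose that all widths divide $6$. The proportion of odd widths is $0$, $1/3$ or $1$, and the proportion of widths prime to $3$ is $0$, $1/4$ or $1$. If all widths are odd, they all equal $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $J$ is periodic under $Q_e^\vee$ and anti-invariant under $W_e$. The series $\sum\det(w)e^{w\rho}$ vanishes on all mirrors near $e$, so it is divisible by $J$ there. Hence $e^\rho$ occurs in $J$. The leading Fourier--Jacobi coefficient of $J$ along $I$ is therefore $\phi(\tau)\vartheta$, where $\vartheta$ is the affine Weyl--Kac denominator, normalized to have isotropic exponents, and $\phi$ begins with $q^{\mu/12}$. The same divisibility argument, applied to $\vartheta$, shows that $\phi$ has no zeros in the upper half-plane. The normalization says that $\vartheta$ satisfies the heat equation, which is covariant in weight $(n-2)/2$. So $\phi$ is modular of weight $k_J-(n-2)/2$, and the claim is the valence formula.

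(2) By \cite{Woh64}, $\Gamma_I$ has level dividing $6$. For $p=2,3$, a width is prime to $p$ exactly when $\Gamma_I$ contains, modulo $6$, the corresponding transvection of order $p$. Two of these generate $\SL_2(\FF_p)$, which gives the proportions. A reflection preserving $I$ fixes it pointwise, so $\Gamma_I$ is torsion-free. If the level divides $3$, a cusp of width one would give $\Gamma_I\supset\Gamma_1(3)$, which has torsion.
\end{proof}

Consider a graded polynomial ring together with a reduced homogeneous polynomial, its \emph{discriminant}. For $M_{2*}(\Gamma')$ this is the equation of the branch divisor. We call its irreducible factors \emph{components}. A \emph{generator} is a member of some system of free homogeneous generators. If a component $y$ is a generator, then adjoining $\sqrt y$ gives another polynomial ring, and we define its discriminant to be the old one divided by $y$. A sequence of such steps is a \emph{tower}. A finite cover of $X(\Gamma')$ that is ramified only over the branch divisor, with indices at most two, belongs to a subgroup of $\Gamma'$. So every tower over $M_{2*}(\Gamma')$ that ends with equal weights gives a group with $X(\Gamma)\cong\PP^n$. There is the following converse.

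\begin{lemma}\label{lem:tower}
Let $X(\Gamma)\cong\PP^n$ with $m$ a power of $2$. Suppose that $\Gamma\subset\Gamma'$ and that $\Gamma'$ acts on $\Gamma'/\Gamma$ through a $2$-group.
\begin{enumerate}
\item If $\Gamma'\setminus\Gamma$ contains a reflection, it contains one that normalizes $\Gamma$.
\item If $M_{2*}(\Gamma')\subset B\subset T\subset S(\Gamma)$ with $B$ and $T$ graded polynomial rings, then $T$ is a tower over $B$.
\item A $\Gamma'$-orbit of mirrors whose weight is not in $2^{\ZZ}$ consists of mirrors of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a conjugation-invariant subset of a finite $2$-group, and let $H=\langle D\cap H\rangle$ with $D\not\subset H$. Take a subnormal series starting at $H$. The first term that meets $D\setminus H$ normalizes $H$. This proves (1).

The Galois closure of $T$ over $M_{2*}(\Gamma')$ also has a $2$-group as Galois group. Let $D$ be the set of inertia involutions of divisors. The subgroup fixing $T$ is generated by elements of $D$, since affine space is simply connected. If $T$ is ramified over $B$, we obtain a graded involution of $T$ over $B$ that fixes a divisor. It changes the sign of one generator, so its invariants form a polynomial ring. Repeating this gives (2). For (3), run the same process from $S(\Gamma)$ until the ring is unramified over $M_{2*}(\Gamma')$ in codimension one. Each step adds one orbit of mirrors, whose weight is in $2^\ZZ$. The weight of its $\Gamma'$-orbit differs by a power of $2$.
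\end{proof}

\section{Rotations of order three}\label{sec:three}
Let $G=\Spin(V)$, and let $K\subset G(\mathbb A_f)$ be the closure of the preimage of $\Gamma$ in $G(\QQ)$. Every arithmetic subgroup of $G(\QQ)$ is a congruence subgroup \cite{Rag86,PR}, so this preimage is $K\cap G(\QQ)$. Its image is normal in $\Gamma$, and the quotient is a $2$-group. By strong approximation, $\lambda^n$ is inversely proportional to the Haar measure of $K$, up to a power of $2$.

Let $K_p$ be the projection of $K$ to $G(\QQ_p)$, and put $K^p=K\cap G(\QQ_p)$. Unipotent elements and elements of odd order of $\Gamma$ lift canonically to $K$. The $p$-component of a unipotent element lies in $K^p$. We write $t(u,x)$ for the Eichler transformation attached to an isotropic vector $u$ and $x\perp u$. For parahoric subgroups and buildings we refer to \cite{Tit79}. A Cartan matrix is \emph{good at $p$} if $p$ divides no nonzero entry and $p^2$ does not divide the determinant.

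\begin{lemma}\label{lem:good}
Let $X(\Gamma)$ be smooth, $V$ of Witt index two and $p$ odd. Suppose that $W_e$ contains the Weyl group $W$ of a hyperbolic Cartan matrix of rank $n$ that is good at $p$. Then $K^p$ contains the $p$-components of the elements of order $p$ in $W$. Moreover, after rescaling $V$, there are isotropic vectors $f,f'$ with $(f,f')\in\ZZ_p^\times$, and a root $a$ of $W_f$ of norm $2$ in an affine subsystem, such that
$$K^p\supset t(f,L)\cup t(f',L),\qquad L=\ZZ_p\text{-span of }W_fa\subset\langle f,f'\rangle^\perp.$$
In particular:
\begin{enumerate}
\item If the determinants and nonzero entries are prime to $p$ at all cusps, then $K^p=K_p$ is hyperspecial.
\item If $L\supset U(p)\oplus\ZZ_pa$, then $K^p$ contains a maximal pro-$p$ subgroup of $\Spin(2U\oplus\langle a\rangle)(\QQ_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $W_e$ to $\Gamma$ as above. Let $f=\delta$ be a null root of $W$, and put $f'=\sigma_{\alpha_0}f$. The hypothesis shows that $(f,f')$ is a unit, so the $p$-adic root lattice is $\langle f,f'\rangle\oplus L_0$. The translations of the two affine Weyl groups give $t(f,L_0),t(f',L_0)\subset K^p$. These generate a group containing all $p$-elements of the spin group of that lattice.

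Let $a\in L_0$ be the projection of a root of the affine subdiagram. The set of $x$ with $t(f,x)\in K^p$ is a $W_f$-stable lattice containing $a$, so it contains $L$. The elements $t(f,a)$ and $t(f',a)$ generate $\SL_2(\ZZ_p)$. Its Weyl element exchanges $f$ and $f'$ up to units and acts as $\sigma_a$ on $L$. Hence $t(f',L)\subset K^p$ as well.

In (1), $L$ is unimodular and these transformations generate $\Spin(U\oplus L)$. In (2), let $u,u'$ be an isotropic basis of $U(p)$. Then $t(f,u)$, $t(f,u')$ and $t(f',a)$ belong to the three simple affine roots, so they generate the pro-$p$ radical of an Iwahori subgroup.
\end{proof}

\begin{lemma}\label{lem:three}
Let $X(\Gamma)$ be smooth, and let $g\in\Gamma$ be a rotation of order three in a positive plane $N$. If $K^3$ contains the $3$-component of $g$, it contains no rotation of order three in a plane isometric to $N(-1)\otimes\QQ_3$.
\end{lemma}
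\begin{proof}
The plane $N(-1)$ embeds in $V$, since the codimension is at least three. Let $g'$ be the rotation of order three in it. For $p\ne3$, $-1$ is a local norm from $\QQ(\sqrt{-3})$, so $N(-1)\cong N$ over $\QQ_p$. The centralizers realize all determinants and spinor norms, so $g$ and $g'$ are conjugate under $G(\QQ_p)$.

If the lemma fails, then $K$ contains a $G(\mathbb A_f)$-conjugate of $g'$: take the given rotation at $3$, take $g'$ at almost all primes, and take $g$ at the remaining ones. By strong approximation $\Gamma$ contains a rational conjugate of $g'$. It fixes a point of $\cD$ and acts on the tangent space as a scalar of order three. But a stabilizer generated by reflections acts through a real orthogonal group.
\end{proof}

\begin{theorem}\label{th:five}
If $X(\Gamma)$ is smooth, then $n\le4$. If $n=3$, cusps of the kinds \textup{(a)} and \textup{(b)} do not occur together.
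\end{theorem}
\begin{proof}
The space $2U\otimes\QQ_3$ contains every plane. So the pro-$3$ group in Lemma \ref{lem:good}(2) contains both kinds of rotation of order three. In case (e), every cusp is good at $3$ and $W_e$ contains a rotation of order three. This contradicts Lemma \ref{lem:three}.

For $n=3$, apply Lemma \ref{lem:good} at a cusp of kind (a). The lattice $L$ is $U\oplus A_1$ if $f$ is of kind (a), and $U(3)\oplus A_1$ if $f$ is of kind (b). So $K^3$ contains a maximal pro-$3$ subgroup of $G(\QQ_3)$, and hence every $3$-element of $K_3$. A cusp of kind (b) would supply a rotation of order three, with the same contradiction.
\end{proof}

From now on $X(\Gamma)\cong\PP^n$ and $S=S(\Gamma)$.

\section{The $2U(2)\oplus 2A_1$ lattice}\label{sec:gauss}
We recall Matsumoto's example \cite{Mat93}, \cite{FH00}, \cite[\S4]{WW}. The group $\Orth^+(2U(2)\oplus2A_1)$ has a normal subgroup with quotient $\fS_6$ whose algebra of modular forms is $\CC[x_1,\dots,x_6]/(\sum x_i)$, with $x_i$ of weight $2$. The components are the ten hyperplanes $x_i+x_j+x_l$ and the Igusa quartic $(\sum x_i^2)^2-4\sum x_i^4$. Write $x_{2i-1},x_{2i}=E_i\pm P_i$ and
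$$F_i=E_{i+1}-E_{i+2},\quad p_i=P_i^2,\quad p_i'=F_i^2-p_i,\quad \kappa(x,y,z)=(x-y-z)^2-4yz,$$
with indices modulo $3$. The polynomial $\kappa$ is symmetric. Let $\Gamma^{(4)}$ be the preimage of $\langle(12),(34),(56)\rangle$. Substitution gives
\begin{equation}\label{eq:top4}
M_{2*}(\Gamma^{(4)})=\CC[F_1,F_2,p_1,p_2,p_3],\quad\text{with components } p_i,\ p_i',\ \kappa(p_1,p_2,p_3),\ \kappa(p_1',p_2',p_3').
\end{equation}
This is symmetric under permutation of the indices and under $p\leftrightarrow p'$.

The hyperplane $x_1+x_2+x_5=0$ is the modular variety of $2U(2)\oplus A_1$ studied in \cite[\S6]{WW}. Its branch divisor consists of the traces of the other nine hyperplanes and of the quadric along which it touches the quartic. Adjoining $(12)$ and $(34)$ gives a group $\Gamma^{(3)}$. With $(E,F,p,q)=(F_1,F_2,p_1,p_2)$ and $D=E+F$, we have
\begin{equation}\label{eq:top3}
M_{2*}(\Gamma^{(3)})=\CC[E,F,p,q],\quad\text{with components } D,\ p,\ p',\ q,\ q',\ r=p'-q',\ \kappa(D^2,p,q).
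\end{equation}

\begin{lemma}\label{lem:reduce}
If all cusps are of kind \textup{(a)}, then up to conjugacy $S$ is a tower over $M_{2*}(\Gamma^{(n)})$.
\end{lemma}
\begin{proof}
Here $V$ is spanned by $M=2U(2)\oplus(n-2)A_1$, and $K^p$ is hyperspecial for all odd $p$ by Lemma \ref{lem:good}. The same holds for $\Gamma^{(n)}$, whose $2$-adic closure is pro-$2$ and for which $\lambda^n\in2^\ZZ$. Comparing measures, the odd part of $m^n$ is the reciprocal of the odd part of the order of $K_2$. So $m$ is a power of $2$ and $K_2$ is pro-$2$.

Thus $\Gamma$ fixes a point of the $2$-adic building, and stabilizes one of the chambers through it, since their number is odd. It then fixes the vertex belonging to $M$. For $n=3$ this is the only non-special vertex of the chamber. For $n=4$ the group $\Orth(V\otimes\QQ_2)$ preserves types, because $\Orth(M\otimes\ZZ_2)$ realizes all determinants and spinor norms. As $M$ is unique in its genus, we may assume that $\Gamma\subset\Orth^+(M)$.

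The image of $\Gamma$ in $\fS_6$ is a $2$-group generated by transpositions. So we may assume that $\Gamma\subset\Gamma^{(n)}$, and Lemma \ref{lem:tower} applies.
\end{proof}

We use three rules to enumerate towers. Call a component \emph{monic} if it is a monic polynomial in one generator of the highest weight, with coefficients in the generators of lower weight.

\emph{Rule 1.} If a ring $T\subset S$ of the tower has highest weight $w>k$, then some monic component of $T$ splits into linear factors in $S$, one of which is a square. Indeed, consider the first later step that takes the root of a generator of weight $w$. The steps before it only change generators of lower weight.

Now let $B\subset S$ be generated in a single weight $w>k$. Let $T\subset S$ be a maximal tower over $B$ that only takes roots of generators of weight $w$. Let $Z$ be the set of hyperplane components of $B$ that are squares in $T$. This set is linearly independent, and we write $B[Z]$ for the ring obtained by adjoining its square roots. Lemma \ref{lem:tower} and Rule 1 give the following.

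\emph{Rule 2.} We have $T=B[Z]$, unless a nonlinear component of $B$ has a generator of weight $w$ as a factor in $B[Z]$. The ring $T$ is generated in weight $w/2$, unless it has both a component of weight $w/2$ and a nonlinear monic component that splits in $S$. If $w/2$ is the singular weight, then $T=S$.

\emph{Rule 3.} By Kummer theory, the number of factors of a component in $B[Z]$ is the number of subsets of $Z$ of even size whose product is a square on that component. We call these \emph{square subsets}; the empty set is included. To yield a generator of weight $w$, a quartic needs four square subsets, and a quadric must have the form $\ell^2-cy_1y_2$ with $y_1,y_2\in Z$.

We record the degrees of the components as a partition. For example, $(1^{10},4)$ means ten hyperplanes and a quartic. Capital letters denote square roots, so that $P_i'=\sqrt{p_i'}$.

\begin{theorem}\label{th:gauss}
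For $n=4$ there are exactly four classes with cusps of kind \textup{(a)}. Their degrees are $(1^{10},4)$ and $(1^6,2^2,4)$ for $k=2$, and $(2^5,4^2)$ and $(2^5,8)$ for $k=1$.
\end{theorem}
\begin{proof}
Apply Rule 1 to \eqref{eq:top4}. Neither $\kappa$ is monic while two generators of weight $4$ remain. So up to symmetry $S$ contains $P_1$ and one of $P_2$, $P_2'$. As polynomials in $p_3$, the two $\kappa$ have discriminants $16p_1p_2$ and $16p_1'p_2'$. A further application of Rule 1 therefore lets us assume that $P_1,P_2\in S$.

Then $S$ contains a root of $p_3$, of $p_3'$, of $(P_1\pm P_2)^2-p_3$, or of a factor of $\kappa(p')$. In the last case $P_1',P_2'\in S$, and we exchange $p$ and $p'$. The group $\fS_4$ acting on $x_1,\dots,x_4$ permutes $p_3'$ and the two forms $(P_1\pm P_2)^2-p_3$ transitively. So $S$ contains Matsumoto's ring $B_1$, or the ring $B_2$ obtained by adjoining $P_1,P_2,P_3'$. The components of $B_2$ are
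$$F_1\pm P_1,\quad F_2\pm P_2,\quad F_3\pm P_3',\quad (P_1\pm P_2)^2-(F_3+P_3')(F_3-P_3'),\quad\kappa(p').$$
This settles $k=2$.

Let $k=1$, and suppose that $S$ contains $B_2$ but no copy of $B_1$. Then $Z$ contains neither the first four hyperplanes nor the last two, so $|Z|\le4$. Only the last two contain the vertex of either quadric. The quartic is parametrized, modulo $(a,b)\mapsto-(a,b)$, by
$$F_1\pm P_1=a^2,b^2,\qquad F_2\pm P_2=c^2,d^2,\qquad P_3'=ab+cd.$$
Its square subsets are therefore generated by the first two pairs of hyperplanes. No new generator appears, which contradicts Rule 2.

So $S\supset B_1$. The Igusa quartic has no square pair. Otherwise all pairs would be square, since $\fS_6$ is $2$-transitive on the hyperplanes, and an octic would have sixteen factors. A set of at most four hyperplanes thus has at most two square subsets, and $S=B_1[Z]$ for a basis $Z$.

Identify $x_i+x_j+x_6$ with the edge $ij$ of the complete graph on five vertices. The bases are the pentagons and the three kinds of triangle with two further edges and no even cycle. The transposition $(i6)$ fixes the edges through $i$, and replaces every other edge by the complementary edge avoiding $i$. This leaves two orbits. One contains the bases through the square subset $\{F_1\pm P_1,F_2\pm P_2\}$ and gives $(2^5,4^2)$. The other contains the pentagons. A pentagon has no nonempty square subset, since rotating one would produce a square pair. It gives $(2^5,8)$.
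\end{proof}

\section{The $2U(2)\oplus A_1$ lattice}\label{sec:siegel}
Adjoining two square roots to \eqref{eq:top3} gives five rings generated in weight $2$:
$$
\begin{array}{c|ccccc}
\text{ring}&C_1&C_2&C_3&C_4&C_5\\\hline
\text{roots}&P,Q&P',Q'&P',\sqrt r&P,Q'&P,\sqrt r\\
\text{degrees}&(1^9,2)&(1^7,4)&(1^5,2,4)&(1^5,2^3)&(1^3,2^4)
\end{array}
$$

\begin{lemma}
If $n=3$ and all cusps are of kind \textup{(a)}, then $S$ is a tower over a copy of some $C_i$.
\end{lemma}
\begin{proof}
The component $\kappa$ is not monic in \eqref{eq:top3}, nor after adjoining $\sqrt r$. By Rule 1 and symmetry, $S$ contains $P$ or $P'$.

Adjoin $P$, and put $x=D$ and $y,z=(E\pm P)/2$. The components become
\begin{equation}\label{eq:S3}
x,\ y,\ z,\quad r,\quad q=r+\kappa(x,y,z),\quad q'=4yz-r,\quad 4xy-r,\quad 4xz-r.
\end{equation}
This is symmetric in $x,y,z$, so Rule 1 leads to $C_5$, $C_1$ or $C_4$. If $P'\in S$ and $P\notin S$, then $\kappa$ does not split as a polynomial in $q$. We obtain $C_2$, $C_3$ or a copy of $C_4$.
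\end{proof}

\begin{theorem}\label{th:siegel}
For $n=3$ there are exactly eighteen classes with cusps of kind \textup{(a)}: five with $k=2$, nine with $k=1$ and four with $k=1/2$.
\end{theorem}
\begin{proof}
For $k=2$ we have the five rings $C_i$. Let $k<2$. Take $B=C_i$ with $i$ minimal such that $S$ is a tower over a copy of $C_i$, and let $T$ and $Z$ be as in Rule 2.

\emph{Case $C_1$.} The components are the entries and a $2\times2$ minor of
$$(x_{ij})_{0\le i,j\le2}=\begin{pmatrix}-2D&D+P+Q&D-P-Q\\D+P-Q&-E-P&-F+Q\\D-P+Q&-F-Q&-E+P\end{pmatrix}.$$
This is the generic matrix with zero row and column sums. The quadric is smooth, so $T=C_1[Z]$. If $|Z|\le3$ and $T$ has a component of weight $1$, then $Z$ contains two entries of a row or column, and the minor is not monic. So $Z$ is a basis. Up to row and column permutations and transposition there are three bases:
$$\{x_{00},x_{01},x_{10},x_{11}\},\qquad\{x_{00},x_{01},x_{11},x_{12}\},\qquad\{x_{00},x_{01},x_{10},x_{22}\}.$$
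They give rings $T_1,T_2,T_3$ with degrees $(1^8,2^3)$, $(1^6,2^2,4)$ and $(1^4,2^3,4)$.

In the other $C_i$ no three planes lie in a pencil. So for $|Z|\le3$, a component of weight $1$ in $C_i[Z]$ requires a cone tangent to three planes of $Z$. This will not occur below.

\emph{Case $C_2$.} Put $y_0,y_1=E\pm P'$ and $y_2,y_3=-F\mp Q'$. The other planes are $z_1=y_0+y_1-y_2-y_3$ and its images $z_2,z_3$ under $\fS_4$. The quartic is the Steiner surface $y_i=t_i^2$, $\sum t_i=0$. On it $z_1=2(t_0+t_2)(t_0+t_3)$, so an even subset is square exactly when it contains none or all of the $z_j$.

By minimality, the $y_i$ are not all squares in $S$. There is one orbit of bases with one, two or three of the $z_j$. They give $(2^7)$, $(2^3,4^2)$ and $(2^3,4^2)$. The last two are inequivalent. Indeed, the Steiner surface has a unique triple point, with tangent cone $z_1z_2z_3$, so its preimage has maximal multiplicity $5$ in one case and $6$ in the other.

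New generators appear only for $Z=\{y_0,y_1,y_2\}$, up to symmetry. They are $(t_0\pm t_1\pm t_2)^2-y_3$, where $t_i=\sqrt{y_i}$. Adjoining the root of one of them gives $(1^2,2^6)$, and the two planes are the factors of $y_3$.

\emph{Case $C_3$.} The planes are $D$, $E\pm P'$ and $P'\pm\sqrt r$. Only the last two pass through the vertex of the cone $q$, and they are not both in $Z$, since $Q'\notin S$. So we may assume that $Z\subset\{D,E\pm P',P'+\sqrt r\}$. The quartic is parametrized by
$$E\pm P'=2\alpha^2,2\beta^2,\qquad D=\gamma^2/2,\qquad P'\pm\sqrt r=(\alpha-\beta)(\alpha+\beta\pm\gamma).$$
The full set gives $(2^5,4)$. New generators appear only for $Z=\{D,E\pm P'\}$. Then $C_3[Z]=C_5[\{x,y,z\}]$. Its six components of weight $2$ are permuted transitively by sign changes and the symmetry of \eqref{eq:S3}. So we obtain the same ring again.

\emph{Case $C_4$.} Now put $u,v=(F\pm Q')/2$ and $y,z=-E\mp P$. The components are
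$$u,\ v,\ y,\ z,\quad x=y+z-2u-2v,\quad\kappa(u,v,y),\quad\kappa(u,v,z),\quad(u-v)^2-yz.$$
By minimality, neither $uv$ nor $yz$ is a square in $S$. So we may assume that $Z\subset\{u,y,x\}$. A new generator is needed. This forces $u=a^2$, $y=b^2$ and $(a+b)^2-v=c^2$ in $T$. The components of $\CC[a,b,c,z]$ are
$$a+b\pm c,\quad c^2-4ab,\quad z,\quad x,\quad\kappa(a^2,v,z),\quad(a^2-v)^2-b^2z.$$
Neither $z$ nor $v$ is a square in $S$, so Rule 1 shows that $x$ is. The last two components are not squares modulo $x$. We obtain $(1^2,2^2,4^2)$, and the two planes are the factors of $v$.

\emph{Case $C_5$.} If $|Z|\ge2$, then $S$ contains a copy of $C_3$, by \eqref{eq:S3}. If $|Z|\le1$, Rule 2 is violated. So this case does not occur.

We have found nine rings with $k=1$. Let $k=1/2$, and apply the rules with $B=T$. At least two planes of $T$ are squares in $S$. In the cases $C_2,C_3,C_4$ this is impossible or contradicts minimality. So $S$ is a tower over a copy of some $T_j$, and we take $j$ minimal.

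By its degrees, $T_1\cong C_2[\{y_0,\dots,y_3\}]$. Its quadrics are smooth, so $S=T_1[Z]$. Its planes $t_0\pm t_1\pm t_2\pm t_3$ form two classes of four, according to the parity of the signs. Under signed permutations there are three orbits of bases, of shapes $4+0$, $3+1$ and $2+2$. Each plane cuts each quadric in two lines, and the only nonempty square subsets of size at most four are the two classes. The degrees are $(2^{10})$, $(2^4,4^3)$ and $(2^4,4^3)$. The second has a smooth quadric and the third does not.

For $T_2$, put $(x_{00},x_{01},x_{11},x_{12})=(a^2,-b^2,c^2,-d^2)$. The components are
$$a\pm b,\quad b\pm c,\quad c\pm d,\quad a^2-b^2+d^2,\quad a^2-c^2+d^2,\quad (a^2-b^2)c^2+b^2d^2.$$
If $Z$ contains both $a\pm b$ or both $c\pm d$, then $S$ contains a copy of $T_1$. These pairs are the only planes through the vertices of the two cones. The quartic is parametrized by
$$(a,b,c,d)=\bigl(s(\xi^2+\eta^2),\,s(\xi^2-\eta^2),\,t(\xi^2-\eta^2),\,2it\xi\eta\bigr),$$
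so $\{a+b,b\pm c,c+d\}$ has no nonempty square subset. Up to signs, $Z$ is therefore this set, and the degrees are $(2^2,4^2,8)$.

For $T_3$, put $(x_{00},x_{01},x_{10},x_{22})=(a^2,-b^2,-c^2,d^2)$. The planes form two pairs $a\pm b$ and $a\pm c$. The singular quadrics are $a^2-b^2-d^2$ and $a^2-c^2-d^2$. Rules 2 and 3 force $Z$ to contain one of the pairs. Then $S$ contains a copy of $T_2$, contrary to minimality.
\end{proof}

\section{The $2U(3)\oplus A_2$ lattice}\label{sec:eis}
The following lemma recovers the lattice from the cusps. It is used here and in \S\ref{sec:para}.

\begin{lemma}\label{lem:lattice}
Work over $\ZZ$ or $\ZZ_{(3)}$. Let $\Phi$ be a $\Gamma$-invariant set of roots of norm $2$, each orthogonal to an isotropic plane. Let $L_e$ be the span of $\Phi\cap e^\perp$. Suppose that for all flags $e\subset I$, the lattice $L_e$ modulo its radical is $U(3)\oplus A_{n-2}$, and $L_e\cap I^\perp$ is spanned by $\Phi\cap I^\perp$. Then $\Phi$ spans a lattice $M\cong2U(3)\oplus A_{n-2}$, and $M\cap e^\perp=L_e$.
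\end{lemma}
\begin{proof}
The lattice $M$ is integral, because $\sigma_r\sigma_{r'}$ has integral trace. Let $f_0$ generate the radical of $L_f$, and let $r\in\Phi$ with $(r,f_0)\ne0$. An isotropic plane orthogonal to $r$ contains a line $e\perp f$. The hypothesis for $I=\langle e,f\rangle$ gives $f_0\in L_e$. Isotropic vectors of $U(3)\oplus A_{n-2}$ lie in the radical modulo $3$, so $3\mid(f_0,r)$. Thus $3$ divides $(f_0,M)$ for every cusp $f$.

Given $f$ and $e\perp f$, the vector $f_0$ is primitive in $L_e$. We may choose $e$ so that it remains primitive modulo the radical. It is then part of an isotropic basis $f_0,f_0'$ of a copy of $U(3)$ in $L_e$. This copy splits off $M$. The complement $M_f$ is an even overlattice of $L_f/\langle f_0\rangle$, in which the isotropic vectors of the latter still have divisibility $3$. So $M_f=L_f/\langle f_0\rangle$.
\end{proof}

By \cite{FM06} and \cite[\S5]{WW}, the $2$-reflections of $2U(3)\oplus A_2$ generate its discriminant kernel $\Gamma_{\mathrm{FS}}$. This group gives $\PP^4$ with $k=1$ and an irreducible branch divisor of degree $18$. The reflections of norm $6$ act on this $\PP^4$ as $45$ reflections, whose products have order at most three. Adjoining five that commute gives a group with $k=2$ and degrees $(1^5,9)$.

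\begin{theorem}\label{th:eis}
These are the only two classes with cusps of kind \textup{(c)}.
\end{theorem}
\begin{proof}
We divide the eleven groups into three families. Family I consists of $[3,3^{[3]}]$, $[4,3^{[3]}]$ and $[3^{[\,]\times[\,]}]$, which are good at $3$, and their extensions $[3,3,6]$, $[4,3,6]$ and $[6,3^{1,1}]$. The other Cartan matrices are listed below. Each ideal vertex is given by its type and $h$, followed by $\mu$ where we need it.
$$
\begin{array}{c|l|l}
\text{family}&W_e&\text{ideal vertices}\\\hline
\text{II}&[3,6,3]&(G_2^{(1)},3,17),\ (D_4^{(3)},1)\\
&[(3,6)^{[2]}]&(G_2^{(1)},6,5),\ (D_4^{(3)},2)\\\hline
\text{III}&[3^{[3,3]}]&(A_2^{(1)},3,8)\\
&[6,3^{[3]}],\text{ short end}&(A_2^{(1)},3,12),\ (G_2^{(1)},3,9)\\
&[6,3,6],\text{ short ends}&(G_2^{(1)},3,13)\\
&[6,3^{[3]}],\text{ long end}&(A_2^{(1)},1),\ (D_4^{(3)},3)\\
&[6,3,6],\text{ unequal ends}&(G_2^{(1)},1),\ (D_4^{(3)},3)\\
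&[6,3,6],\text{ long ends}&(D_4^{(3)},1)
\end{array}
$$
Since $k\in\{1,2\}$, the mean in Lemma \ref{lem:curve} is $8$ or $13$.

Suppose that family III does not occur. In families I and II, the orbit of a root $a$ spans a $3$-adic lattice containing $U(3)\oplus\ZZ_3a$. So Lemmas \ref{lem:good} and \ref{lem:three} exclude family I. A boundary curve of type $G_2^{(1)}$ then has mean $5$, $9$ or $17$, by Lemma \ref{lem:curve}(2). This is a contradiction.

Let $e_3$ be a cusp of family III, and let $e_2$ be any cusp. By weak approximation there is a cusp $e$ in both $K^2e_2$ and $K^3e_3$. The family is determined by the intersections of $K^3$ with the unipotent radicals attached to $e$ and to the planes through $e$. Indeed, the unipotent elements of $W_e$ generate a pro-$3$ group in family III, but not in family I. Family II differs from III in having both an untwisted vertex with $3\mid h$ and a twisted vertex with $3\nmid h$. So $e$ lies in family III.

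In family III the lattice $Q_e^\vee\otimes\ZZ_2$ is similar to a unimodular lattice. The same therefore holds at $e_2$. This leaves only family III, the group $[3,6,3]$, and the groups $[3,3^{[3]}]$ and $[3,3,6]$, which have $h=1$.

All widths are now odd, so Lemma \ref{lem:curve}(2) excludes untwisted vertices with $h=1$. The twisted vertices that remain all have $h=1$, and the same lemma excludes them. Only the first three rows of family III are left. By the mean formula, all cusps are $[3^{[3,3]}]$ if $k=1$, and all are $[6,3,6]$ with short ends if $k=2$.

In both cases the long roots at a cusp form the root system of $[3^{[3,3]}]$ and span $U(3)\oplus A_2$. The square class of their norm is constant along boundary curves, and hence everywhere, since the Tits building is connected. By Lemma \ref{lem:lattice} they span $M=2U(3)\oplus A_2$. Every vector of norm $2$ in $M$ lies in some $M\cap I^\perp$, and is therefore a root of $\Gamma$. So $\Gamma_{\mathrm{FS}}$ is a normal subgroup of $\Gamma$, of index $k^4$. For $k=2$ the quotient is a $2$-group generated by reflections, which must commute. It is unique up to conjugacy by Sylow's theorem.
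\end{proof}

\section{The $2U(3)\oplus A_1$ lattice}\label{sec:para}
Let $M=2U(3)\oplus A_1$, with discriminant kernel $\Gamma_0$. By \cite[\S7]{WW}, the algebra of modular forms for $\Gamma_0$ is $\CC[x_1,\dots,x_4]$, with $x_i$ of weight $1$. The roots of $\Gamma_0$ have norm $2$. They form two orbits, of weights $1$ and $6$, according as their divisibility is $2$ or $1$. The other reflections of $M$ have norm $6$. They act on $\CC^4$, and on the $3$-part of $M^\vee/M$, as the twelve reflections of $W(D_4)$, each contributing weight $1$.

Reduction modulo $2$ maps $\Gamma_0$ onto $\Sp_4(\FF_2)\cong\fS_6$. Roots of odd divisibility give transpositions, and the others act trivially. For $R\subset W(D_4)$, let $\Gamma(R)$ be its preimage. Let $\Gamma(R,\fS_5)\subset\Gamma(R)$ be the stabilizer of one of the six letters.

We identify $\CC^4/W(D_4)$ with the space of cubics
$$f=x^3+y^3+axy+bx+cy+d,$$
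where $a,b,c,d$ have weights $2,4,4,6$ \cite{Slo80}. The branch locus of the quotient map consists of the singular cubics. Put $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{lem:Psi}
Up to exchanging $x$ and $y$, the mirrors of norm $2$ are given by $a=0$ and by
$$\Psi=c^3+a^2bc-a^3d=0.$$
\end{lemma}
\begin{proof}
Their equations have weights $2$ and $12$. The first must be $a$; call the second $\Psi$. The image of $\Orth^+(M)$ modulo $3$ has order divisible by $9$. So it induces triality, $(b,c)\mapsto(\omega b,\omega^2c)$, and $\Psi$ is semi-invariant under this map.

The inner product of two roots of norm $2$ is prime to $3$, and it is even if one of them has divisibility $2$. So the two surfaces in $\PP^3$ meet only in the boundary. Each boundary curve has type $A_1^{(1)}$, and the branch divisor has four pairwise transversal branches along it. Hence $\Psi$ is a cube modulo $a$. By semi-invariance we may assume that
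$$\Psi=c^3+\beta a^2bc+\gamma a^3d+\epsilon a^6.$$

The cubics singular at $(x,y)$ are given by $b=-3x^2-ay$, $c=-3y^2-ax$ and $d=2x^3+2y^3+axy$. On this locus $\Psi$ becomes
$$-27y^6-27axy^4+9(\beta-1)a^2x^2y^2+(3\beta+2\gamma-1)a^3x^3+(3\beta+2\gamma)a^3y^3+(\beta+\gamma)a^4xy+\epsilon a^6.$$
The lattice $M$ contains a root system $G_2$ with norms $2$ and $6$. Along its fixed curve, $\Psi$ vanishes to order three on the mirror of norm $6$. So the sextic is divisible by the cube of a nonconstant semi-invariant, which must be $y$ or $y^2+\nu ax$. The second option gives $\Psi=c^3$, which is not reduced. The first gives $(\beta,\gamma,\epsilon)=(1,-1,0)$.
\end{proof}

\begin{lemma}\label{lem:exotic}
There is a group with $X(\Gamma)\cong\PP^3$ and $k=1$ that lies in a subgroup of index six of $\Gamma(W(D_4))$ with monodromy group $\fS_6$.
\end{lemma}
\begin{proof}
Let $Y$ be the space of cubics together with a point at which $f=f_y=0$. It has coordinates $a,b,x,y$, where $c=-3y^2-ax$ and $d=2y^3-x^3-bx$. It covers the space of cubics with degree six and Jacobian $-6yf_x$. The divisors $y=0$ and $f_x=0$ map birationally onto $\Psi=0$ and onto the singular cubics. So the local monodromies are transpositions, and the monodromy group is $\fS_6$.

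Let $Y'$ be the space of decompositions $f=\ell^2+L_0L_1L_2$, where $\ell$ is affine linear and $L_j=x+\omega^jy+m_j$. These are tritangent planes $z=\ell$ of the cubic surface $z^2=f$. By the Picard--Lefschetz formula, $Y'$ is ramified only over the singular cubics, with indices at most two.

Take variables $s,t_0,t_1,t_2$ of weight $1$, and put
$$\ell=sx+\tfrac12(t_0+\omega t_1+\omega^2t_2)y-t_0t_1t_2,\qquad L_j=x+\omega^jy-t_{j+1}t_{j+2}.$$
Then $f=\ell^2+L_0L_1L_2$ satisfies $f=f_y=0$ at the origin. Translating $f$ to normal form gives a homogeneous map $\CC^4\to\CC^4/W(D_4)$.

This map is finite. Indeed, a point over the origin has $f=x^3+y^3$. This is a square on the line $L_j=0$ only if $m_j=0$. So all $t_it_j$ and $\ell$ vanish, which forces $s=t_j=0$. Moreover $t_j=\ell(0)/L_j(0)$. Hence $\CC^4$ is the normalization of a component of the fibre product of $Y$ and $Y'$. It is ramified only over the branch divisor, with indices at most two, and the lemma follows.
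\end{proof}

\begin{theorem}\label{th:para}
There are exactly four classes with cusps of kind \textup{(b)}. One has $k=2$ and degrees $(1^5,6)$. Two have $k=1$ and degrees $(2,12)$. The last is $\Gamma(W(A_2),\fS_5)$, with $k=1$ and degrees $(2,4,8)$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:five} all cusps are of kind (b), so $K^p$ is hyperspecial for $p\ge5$. Scale $V$ so that the roots orthogonal to isotropic planes can be given norm $2$. They satisfy Lemma \ref{lem:lattice} over $\ZZ_{(3)}$. Thus $\Gamma$ preserves $M\otimes\ZZ_3$, and $K^3$ contains all $t(u,x)$ with $u,x\in M\otimes\ZZ_3$. These generate the pro-$3$ radical $\cP$ of its spin group.

Comparing measures with $\Gamma_0$, the odd part of the order of $K/(\cP\times\prod_{p\ge5}K_p)$ is that of $45/m^3$. So $m$ is a power of $2$, and this odd part is $45$. Since $5\nmid|\Orth_4^+(\FF_3)|$, the group $K_2$ contains an element of order five. It therefore fixes a unique vertex of the building, which is hyperspecial. So we may assume that $\Gamma\subset\Orth^+(M)$.

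Let $R\subset W(D_4)$ and $H\subset\fS_6$ be the images of $\Gamma$. They are generated by reflections and by transpositions. Either $H=\fS_6$ and $R$ is a $2$-group, or $H=\fS_5$ and $R$ is one of $W(A_2)$, $W(A_3)$, $W(D_4)$. In both cases $K_3/K^3$ is a $2$-group.

All widths divide $6$, and $\mu$ takes the following values. The second row is $(6,6,\infty)$.
$$
\begin{array}{l|ccc}
&3\nmid h&3\mid h,\ W_e\ne(3,\infty,\infty)&3\mid h,\ W_e=(3,\infty,\infty)\\\hline
A_1^{(1)},\ h\text{ odd}&37/2&21/2&13/2\\
A_1^{(1)},\ h\text{ even}&8&4&-\\
A_2^{(2)},\ h\text{ odd}&35/2&19/2&11/2\\
A_2^{(2)},\ h\text{ even}&10&6&4
\end{array}
$$
The mean must be $4k+5/2$, that is, $9/2$, $13/2$ or $21/2$. We have $3\nmid h$ exactly when $Q_e^\vee\otimes\ZZ_3$ is larger than the span of the roots of norm $2$. Equivalently, $R$ contains an Eichler transformation of order three centred at $e$.

\emph{Case $H=\fS_6$.} All widths are divisible by $3$. A curve through a cusp $(6,6,\infty)$ would have mean $4$ or a mean in $[29/6,37/6]$, so there is no such cusp. Every $W_e$ therefore contains $(3,\infty,\infty)$, whose unipotent generators are primitive at $2$. Taking a commutator along a boundary curve gives $t(f,2u)\in K^2$ for a basis $f,u$ of a primitive isotropic plane over $\ZZ_2$. This is the square of a primitive transvection in $\Sp_4(\ZZ_2)$. Since $K^2$ covers $\fA_6$, it contains the principal congruence subgroup of level $2$.

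So Lemma \ref{lem:tower} applies with $\Gamma'=\Gamma(W(4A_1))$. Its ring is $\CC[x_1^2,\dots,x_4^2]$, with the five planes $x_i^2$, $\sum x_i^2$ and the sextic $\Psi$ as components. The sextic never splits into generators, since $6$ is not a power of $2$. It does not split at all, since it has contact of order three with the planes $x_i^2=0$. Besides this ring, we obtain only the two covers that omit $\sum x_i^2$ or $x_4^2$. They have degrees $(2,12)$. The first is $\Gamma_0$. The second has roots of both norms $2$ and $6$, so it is not conjugate to $\Gamma_0$.

\emph{Case $H=\fS_5$.} If $R=W(D_4)$, all widths are prime to $3$. The mean is then one of $8$, $23/2$, $37/2$, $10$, $25/2$, $35/2$, which is impossible. For the other two groups $R$, some curve has a width prime to $3$. Its mean is at least $(8+3\cdot4)/4=5$, so $k\ge1$. The groups $\Gamma(W(A_2),\fS_5)$ and $\Gamma'=\Gamma(W(A_3),\fS_5)$ have $\lambda^3=1$ and $1/4$. So $k=1$, and $\Gamma$ either equals the first or has index four in the second.

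Let $r$ be a root of odd divisibility. By strong approximation for $\Spin(r^\perp)$, its stabilizer in $\Gamma_0$ realizes the $3$-cycles commuting with $\sigma_r$. These come from rotations in planes $A_2\otimes\ZZ_2\subset r^\perp$. So the stabilizer is transitive on the four letters fixed by $\sigma_r$. By \eqref{eq:fix}, the orbits of mirrors have weights $1,4,2$ for the first group and $1,4,4$ for $\Gamma'$.

Suppose that $R=W(A_3)$. The closure of $\Gamma'$ acts on the four cosets through a $2$-group: its odd part at $2$ generates a perfect group, and its odd part elsewhere lies in $K$. By Lemma \ref{lem:tower}(1), some reflection $\sigma\in\Gamma'\setminus\Gamma$ normalizes $\Gamma$. It fixes a plane in $\PP^3$, so the mirrors of $\langle\Gamma,\sigma\rangle$ have weight $8$. This group is normal in $\Gamma'$, so its mirrors are the two orbits of weight $4$. But the new mirrors form an orbit of weight $1$ under a subgroup of index two, so their $\Gamma'$-orbit has weight at most $2$. This is a contradiction.

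It remains to show that $\Gamma(W(A_2),\fS_5)$ does give $\PP^3$. Each group with $H=\fS_6$ contains a normal subgroup of $\Gamma(W(D_4))$ with solvable quotient. The group of Lemma \ref{lem:exotic} does not, so it is this last one.
\end{proof}

\section{Lattices of Witt index one}\label{sec:one}
We now exclude the cusps of kind (d). The second paragraph of the proof of Lemma \ref{lem:good} applies to $K_p$, because every $p$-adic isotropic line is $K_p$-equivalent to a rational one. Thus, for odd $p$, if the closure of every $W_e$ contains the spin group of a unimodular $\ZZ_p$-lattice, then $K_p$ is hyperspecial.

\begin{lemma}\label{lem:seven}
The group $[(3,4)^{[2]}]$ does not occur.
\end{lemma}
\begin{proof}
Its root lattice has determinant $-28$ and contains $A_2$ and $A_2(2)$. Modulo $3$, the group $W_e$ is irreducible and contains both classes of elements of order three of $\Omega_4^-(\FF_3)\cong\fA_6$. So it contains $\fA_6$. The extension modulo $9$ does not split, so the closure of $W_e$ contains the whole spin group. Hence $K_3$ is hyperspecial.

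The only simple quotient of $K_3$ is $\mathrm{PSU}_4(3)$. It is not involved in $K_p$ for $p\neq3$, because a finite $3$-subgroup of $G(\QQ_p)$ has an abelian subgroup of index at most three. So $K^3=K_3$, which contradicts Lemma \ref{lem:three}.
\end{proof}

For $n=3$ the space $V$ is spanned by $M=U(3)\oplus A_2\oplus\langle-12\rangle$. The reflective vectors of $M$ have norms $2$, $6$ and $12$. Let $\Gamma_1$ be its discriminant kernel.

\begin{lemma}\label{lem:segre}
The variety $X(\Gamma_1)$ is the Segre cubic $\sum x_i=\sum x_i^3=0$ in $\PP^5$, with $x_i$ of weight $1$. The group $\Orth^+(M)$ acts on it through $\mathrm{PO}_4^-(\FF_3)\cong\fS_6$. The mirrors of $\Gamma_1$ have norm $2$ and form one orbit of weight $5$. The reflections of norm $6$ act as transpositions, each with weight $1$. Those of norm $12$ act as triple transpositions, each with weight $1/3$.
\end{lemma}
\begin{proof}
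The lattice $M$ is the complement of a vector of norm $12$ and divisibility $3$ in $2U(3)\oplus A_2$. Such vectors correspond to the vectors of norm $4$ in $2U\oplus A_2$. The Eisenstein series of weight $3$ for the latter lattice has zero component $1-90q-216q^2-\cdots$. So their divisor is that of a Borcherds product of weight $108$ \cite{Bru02}.

In $X(\Gamma_{\mathrm{FS}})=\PP^4$ this divisor has $36$ conjugate components, which are therefore cubics. Each is preserved by fifteen reflections generating $W(A_5)$, so it is the Segre cubic. This cubic is normal, so it equals $X(\Gamma_1)$, and its automorphism group is $\fS_6$. Adjunction gives $K_X=-2\lambda$, so the mirrors have weight $5$. A transposition fixes a hyperplane section, and a triple transposition fixes a plane. Finally, the roots of norm $2$ are locally equivalent up to sign, by Eichler transformations and Witt's theorem. They are globally equivalent by strong approximation.
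\end{proof}

\begin{theorem}\label{th:one}
If $X(\Gamma)\cong\PP^n$, then $V$ has Witt index two.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{lem:seven}, $n=3$. The congruence subgroup property implies that weights of multiplier systems lie in $\frac12\ZZ$ \cite{Del78}, \cite[Theorem 3]{PR}. A form of weight $1/2$ is square integrable, so it is annihilated by the Laplacian \cite{Wal79}. Its Fourier exponents are then isotropic, and it must vanish. Hence $k\in\{1,2\}$ and $k_J\in\{7,11\}$.

\emph{The closure of $\Gamma$.} Each $W_e$ has index at most four in $(2,4,6)$, which comes from the normalizer of a maximal quaternion order of discriminant $6$ \cite{Tak77}. So $K_p$ is hyperspecial for $p\ge5$, and comparison of simple quotients gives $K^p=K_p$. Each $W_e$ contains a rotation $g$ of order three in a plane $A_2\otimes\QQ$.

At $2$ and $3$ the buildings are trees. At $2$ the reductive quotients have odd parts $15$ and $9$, and $M$ belongs to the first kind of vertex. At $3$ the valences are $10$ and $4$, and again $M$ belongs to the first kind. Let $\cP_z$ be the pro-$3$ radical at a vertex $z$ of the $3$-adic tree. Let $\Sigma$ be a Sylow pro-$3$ subgroup of $K^3$, and let $\cU\supset\Sigma$ be a maximal pro-$3$ subgroup of $G(\QQ_3)$. If $z$ has valence $10$, then $[\cU:\cP_z]=9$. We compare measures with $\Gamma_1$, for which $\lambda^3=3$. It follows that $[\cU:\Sigma]$ is the $3$-part of the order of $K_2$, and that $5$ exactly divides the order of the projection of $K$ to $K_2\times K_3$. There are two cases.

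(i) Suppose that $K_3$ has an element of order five. Then $\Gamma$ fixes a vertex $z$ of valence $10$. Its image $R\subset\fS_6$ is generated by odd involutions, so it contains a copy of $\fA_5$. The Frattini quotient of $\cP_z$ is irreducible of order $81$, so $\cP_z\subset K^3$. The group $K^3$ covers $\fA_5$. Otherwise $K_2$ would involve $\fA_5$, giving $[\cU:\Sigma]=3$ although $\Sigma=\cP_z$. Hence $R\cong\fS_5$, and the odd part of the order of $K_2$ is $3$.

(ii) Otherwise $K_3$ is prosolvable, $K^2$ covers $\fA_5$, the group $K_3/K^3$ is a $2$-group, and $[\cU:\Sigma]=3$. We claim that $\Sigma\supset\cP_z$ for some vertex $z$ fixed by $\Gamma$. Take a fixed vertex $z$, and choose $\cU$ fixing $z$. If $\Sigma\not\supset\cP_z$, then $\Gamma$ preserves a hyperplane in the Frattini quotient of $\cP_z$, and $\Sigma$ covers $\cU/\cP_z$. So $\Gamma$ fixes the edge belonging to $\cU$. Write $\Sigma=\ker(c_1+c_2)$, where the characters $c_i$ are supported on the two simple affine root groups. Each reflection of $\Gamma$ fixes one of the $c_i$. If both are nonzero, it fixes both, and $c_1$ extends to a surjection $\Gamma\to\ZZ/3$. This is impossible, so one $c_i$ vanishes, and the claim follows.

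In both cases $K^3$ contains all $3$-elements of $K_3$. By Lemma \ref{lem:three} it contains no rotation of order three in $A_2(-1)\otimes\QQ_3$. The radical at a vertex of valence $4$ contains one, since $\langle1\rangle\oplus\langle3\rangle$ splits off the corresponding lattice. So $z$ has valence $10$. For the same reason, every element of order three in the image $R\subset\fS_6$ is a $3$-cycle.

At $2$, the group $\Gamma$ fixes a vertex of the kind of $M$. This is clear in (ii). In (i), note that $g$ fixes an apartment. At a fixed vertex of the other kind it therefore fixes all three edges, so $\Gamma$ acts on them through a $2$-group and fixes one. Thus we may assume that $\Gamma$ lies in the preimage $\Gamma(R)\subset\Orth^+(M)$ of $R$. Reduction modulo $2$ maps this group to $\Orth_4^-(\FF_2)\cong\fS_5$, which permutes the five isotropic vectors. The reflections of norms $2$ and $6$ become transpositions, and those of norm $12$ become trivial.

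\emph{Exclusion of (i).} Every $W_e$ has an element of order three, so each of the five vectors is fixed by such an element. The image of $\Gamma$ modulo $2$ is therefore $\fS_4$. Each reflection of $\Gamma(R)$ commutes with a $2$-adic rotation of order three that permutes its three fixed vectors cyclically. So the number of its fixed points on $\Gamma(R)/\Gamma$ is divisible by $3$. The index is $5$ or $40$, so \eqref{eq:fix} gives $3\mid k_J$, a contradiction.

\emph{Exclusion of (ii).} Here $R$ is $\fS_3$, $\fS_3\times\fS_2$, $\fS_4$ or $\fS_4\times\fS_2$, and $[\Gamma(R):\Gamma]=|R|/3k^3\le16$.

Suppose first that the action on the cosets is through a $2$-group. By Lemma \ref{lem:tower}(3), the mirrors of $\Gamma$ include the orbit of weight $5$ and an orbit of weight $3$ or $6$. So $k=2$, the second orbit has weight $6$, and there are no other mirrors. Then $\Gamma=\Gamma(\fS_4)$. But $X(\Gamma(\fS_4))=\PP(1,1,2,4)$ is singular.

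Otherwise the $2$-adic elements of odd order act nontrivially. They generate a perfect extension of $\fA_5$ by a pro-$2$ group. A nontrivial transitive action of this group of degree $2^j$ has an affine primitive quotient of degree at least $16$. So the index is $16$, the action is affine, $k=1$ and $R=\fS_4\times\fS_2$. The reflections of norms $2$ and $6$ act nontrivially, and hence fix at most half of the cosets. By \eqref{eq:fix},
$$7=k_J\le\tfrac12(5+6+1)+1=7.$$
Equality means that the factor $\fS_2$ contributes mirrors of weight $1/2$. They are the divisor of a modular form of weight $1/2$, which does not exist.
\end{proof}

Theorems \ref{th:five}, \ref{th:gauss}, \ref{th:siegel}, \ref{th:eis}, \ref{th:para} and \ref{th:one} together give the classification.

\begin{theorem}\label{th:main}
Let $\Gamma$ be an arithmetic group attached to a lattice of signature $(n,2)$ with $n\ge3$. Then $X(\Gamma)\cong\PP^n$ if and only if $\Gamma$ is conjugate in $\Aut(\cD)$ to one of the $28$ groups in Table \ref{tab:main}. These are pairwise non-conjugate. There are $22$ with $n=3$ and $6$ with $n=4$.
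\end{theorem}

\begin{table}[htp]
\caption{The $28$ classes with $X(\Gamma)\cong\PP^n$. Each partition stands for one class and lists the degrees of the components of its branch divisor. An asterisk marks the classes that do not arise from the constructions in \cite{WW}.}\label{tab:main}
\renewcommand\arraystretch{1.25}
$$
\begin{array}{c|c|c|l}
n&\text{lattice}&k&\text{branch divisors}\\\hline
3&2U(2)\oplus A_1&2&(1^9,2),\ (1^7,4),\ (1^5,2,4)^*,\ (1^5,2^3)^*,\ (1^3,2^4)^*\\
&&1&(1^8,2^3),\ (1^6,2^2,4),\ (1^4,2^3,4),\ (1^2,2^6)^*,\ (1^2,2^2,4^2)^*,\\
&&&(2^7)^*,\ (2^5,4)^*,\ (2^3,4^2)^*,\ (2^3,4^2)^*\\
&&1/2&(2^{10}),\ (2^4,4^3),\ (2^4,4^3),\ (2^2,4^2,8)^*\\\hline
3&2U(3)\oplus A_1&2&(1^5,6)^*\\
&&1&(2,12),\ (2,12)^*,\ (2,4,8)^*\\\hline
4&2U(2)\oplus2A_1&2&(1^{10},4),\ (1^6,2^2,4)^*\\
&&1&(2^5,8),\ (2^5,4^2)\\\hline
4&2U(3)\oplus A_2&2&(1^5,9)\\
&&1&(18)\\\hline
\end{array}
$$
\end{table}

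\end{document}
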